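# A short interchange proof of the tail formula for Nudge-K scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Houdt (2022) determined the asymptotic tail improvement of Nudge-$K$ scheduling over first-come first-served (FCFS), and the optimal $K$, for Poisson arrivals and phase-type job sizes. We give a short proof. On every sample path, Nudge-$k$ differs from Nudge-$(k-1)$ by disjoint exchanges of two consecutively served jobs. This yields an exact identity for the response-time distribution. Dominated convergence turns it into a sum whose terms change sign at most once, which gives both the formula and the optimal $K$. The proof also covers renewal arrivals and general light-tailed sizes.

## 1. The theorem

Jobs $j\in\mathbb Z$ arrive at a unit-speed server at times $a_j$. The interarrival times are independent copies of $A>0$. The jobs' (type, size) pairs are i.i.d. and independent of the arrival times. A job has type 1 with probability $p\in(0,1)$ and type 2 with probability $q=1-p$. Write $X_i>0$ for the size of a type-$i$ job and $X$ for the size of an arbitrary job. Assume $EX<EA<\infty$.

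**Nudge-$K$**, for $K\in\{0,1,\dots,\infty\}$, serves jobs from the head of the queue without preemption or idling. Every job joins at the back. An arriving type-1 job then moves forward past up to $K$ waiting type-2 jobs. It stops early if it meets a type-1 job, meets a job that has already been passed, or reaches the head of the queue. A job whose service starts at an arrival instant counts as no longer waiting. Nudge-$0$ is FCFS.

We run all these policies on the same stationary input. They have the same workload and the same busy periods, which are almost surely finite. Let $R_K$ be the response time of job $0$ under Nudge-$K$. The asymptotic tail improvement ratio is

$$
\operatorname{ATIR}(K)=1-\lim_{t\to\infty}\frac{P(R_K>t)}{P(R_0>t)} .
$$

Let $Z_j$ be the work that job $j$ finds on arrival, and let $Z$ have its distribution. Our only further assumption is that, for some $\theta>0$ and $0<c<\infty$,

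$$
e^{\theta t}P(Z>t)\to c\qquad(t\to\infty). \tag{E}
$$

This classical property of the workload does not involve the scheduling policy. It always holds for Poisson arrivals and phase-type sizes, as we verify in §3.4. Put

$$
s_i=Ee^{\theta X_i},\qquad s=ps_1+qs_2,\qquad w=\frac qs,\qquad w_1=\frac{ps_1}{s},\qquad r=\frac{s_1(s_2-1)}{s_2(s_1-1)} .
$$

**Theorem.** *Assume (E). Then $1<s_1,s_2<\infty$, and $w$, $w_1$ and $w+w_1$ lie in $(0,1)$. For every $0\le K\le\infty$, the limit defining $\operatorname{ATIR}(K)$ exists, and*

$$
\operatorname{ATIR}(K)=w_1(s_2-1)\,w\,\frac{1-w^K}{1-w}-(1-w_1)(s_1-1)(1-q^K). \tag{1}
$$

*It is maximized at*

$$
K_{\rm opt}=\max\{0,\lfloor \log r/\log s\rfloor\}. \tag{2}
$$

For Poisson arrivals and phase-type sizes, this is the main theorem of Van Houdt [1, §7]. There $\theta$, $s_i$ and $s$ are written $\theta_Z$, $\tilde S_i(-\theta_Z)$ and $\tilde S(-\theta_Z)$.

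## 2. Earlier proofs and what is new

Grosof, Yang, Scully and Harchol-Balter [2] introduced Nudge, which is the case $K=1$ with types defined by size. They obtained its ATIR from a Laplace transform analysis.

Van Houdt [1] proved (1) and (2) by first computing the waiting-time distribution of each type. Type 2 uses an auxiliary Markov chain and Kronecker sums. Type 1 uses the matrix-geometric FCFS queue length, two reduced queue-length distributions and a matrix identity for phase-type renewal processes. The tail constants then come from the final value theorem, and a further calculation locates the optimum.

The simplest earlier route that I know is due to Charlet and Van Houdt [3, 4]. They treat large policy families that include Nudge-$K$ for finite $K$, with Poisson arrivals and class-I sizes (a standard light-tailed class). Their method needs no matrices. As presented in [4, Theorems 1–3], it has four stages:

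1. Argue that, asymptotically, all jobs in a window of recent arrivals may be assumed to be still waiting.
2. Use the final value theorem to remove their work from the tail constant and add back the work that delays the tagged job. This requires knowing that the limits involved exist.
3. Sum over type strings to obtain a tail constant for each type.
4. Compare the resulting expressions for different policies.

The idea of exchanging two jobs is not new. The stochastic-improvement proof in [2] couples Nudge with FCFS and examines a swapped pair, which is essentially the case $k=1$ of our lemma. Yu and Scully [5] derive their Boost policy from the classical interchange argument for a batch scheduling problem. The Single Swap Theorem of [4], which is stage 4 above, uses the fact that two jobs whose order alone changes are served consecutively. It reaches the same threshold as (2), starting from the tail-constant formulas.

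**What is new** is that the interchange alone proves the whole theorem. Between Nudge-$(k-1)$ and Nudge-$k$ it is exact, and it depends on the past only through one workload variable. This has three consequences.

- Stages 1–3 are replaced by one application of dominated convergence. We need no queue lengths, no transform limit theorem and no per-type tail constants. Existence of the limit is part of the conclusion.
- The optimum needs no separate calculation, because the proof produces the increments of the ATIR directly.
- The same argument covers renewal arrivals and $K=\infty$. It also gives the exact distributions studied in [1] (§4).

I do not reprove the broader optimality results of [3–5].

## 3. Proof of the theorem

### 3.1 The interchange

For $k\ge1$, let $B_{j,k}$ be the event that

- jobs $j,\dots,j+k-1$ have type 2 and job $j+k$ has type 1, and
- $Z_j>a_{j+k}-a_j$.

**Lemma.** *On $B_{j,k}$, both Nudge-$(k-1)$ and Nudge-$k$ serve jobs $j$ and $j+k$ back to back, starting at time $a_j+Z_j$. Nudge-$(k-1)$ serves $j$ first, and Nudge-$k$ serves $j+k$ first. A job that belongs to no such pair is served at the same time under both policies.*

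*Proof.* Consider Nudge-$K$, a type-1 job $m$, and the preceding type-1 job $m'$. Once $m'$ has taken its place, the last job in the system is either $m'$ or a job that $m'$ has passed. Job $m$ cannot pass that job or any job ahead of it. So $m$ can pass only jobs $j$ with $m'<j<m$.

Such a job $j$ joins behind $Z_j$ units of work and is not passed before time $a_m$. It is therefore still waiting at $a_m$ exactly when $Z_j>a_m-a_j$. In that case the jobs behind it are the unpassed type-2 jobs $j+1,\dots,m-1$. Hence, for any $j<m$,

$$
m\text{ passes }j\text{ under Nudge-}K\iff m-j\le K\text{ and }B_{j,m-j}\text{ occurs}.
$$

The events $B_{j,k}$ do not depend on $K$. So the service orders of Nudge-$(k-1)$ and Nudge-$k$ disagree exactly on the pairs $(j,j+k)$ for which $B_{j,k}$ occurs. These pairs are disjoint, since $j$ has type 2 and $j+k$ has type 1.

Take such a pair under Nudge-$(k-1)$. Job $j+k$ passes $j+1,\dots,j+k-1$ and stops directly behind $j$. Neither job of the pair is ever passed, so they are served back to back from time $a_j+Z_j$. Both have arrived by then, so exchanging them moves no other job. ∎

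### 3.2 An exact identity

The type pattern in $B_{j,k}$ has probability $pq^k$. Given this pattern, the workload $Z_j$, the gap $a_{j+k}-a_j$, and the sizes of jobs $j+k$ and $j$ are independent, because $Z_j$ depends only on earlier input. Denote them by $Z$, $T_k$, $X_1$ and $X_2$. Here $T_k$ is a sum of $k$ independent copies of $A$.

When $Z>T_k$, the lemma gives these response times:

| | Nudge-$(k-1)$ | Nudge-$k$ |
|---|---|---|
| job $j$ (type 2) | $Z+X_2$ | $Z+X_1+X_2$ |
| job $j+k$ (type 1) | $Z+X_1+X_2-T_k$ | $Z+X_1-T_k$ |

Job $0$ is in the first row on $B_{0,k}$ and in the second row on $B_{-k,k}$. Otherwise it is unaffected. Abbreviate $H(Y)=P(Z+Y>t,\ Z>T_k)$. Then

$$
P(R_{k-1}>t)-P(R_k>t)=pq^k\big[H(X_2)-H(X_1+X_2)+H(X_1+X_2-T_k)-H(X_1-T_k)\big]. \tag{3}
$$

Summing (3) over $1\le k\le K$ gives $P(R_0>t)-P(R_K>t)$. This also holds for $K=\infty$, because $R_k=R_\infty$ once $k$ exceeds the number of jobs in the busy period of job $0$.

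### 3.3 The limit and the optimum

By (E), $C=\sup_{t\in\mathbb R}e^{\theta t}P(Z>t)$ is finite. Let $(Y,T)$ be any pair of real random variables independent of $Z$. The quantity $e^{\theta t}P(Z>\max(t-Y,T)\mid Y,T)$ is at most $Ce^{\theta Y}$ and tends to $ce^{\theta Y}$. Therefore

$$
e^{\theta t}P(Z+Y>t,\ Z>T)\to c\,Ee^{\theta Y}, \tag{4}
$$

by dominated convergence if the right side is finite, and by Fatou's lemma otherwise. Taking $T=-1$ removes the constraint $Z>T$.

The recursion for the workload gives $P(Z>t)=P(Z+X-A>t)$ for $t\ge0$, with $Z,X,A$ independent. So (4) implies $s\,Ee^{-\theta A}=1$. In particular $s_1$ and $s_2$ are finite, and

$$
Ee^{-\theta T_k}=s^{-k}.
$$

Also $s_1,s_2>1$, since sizes are positive. Thus $w$ and $w_1$ are positive and $w+w_1=(q+ps_1)/s<1$.

Multiply the bracket in (3) by $e^{\theta t}$. By (4), the product tends to

$$
c\,[\,s_2-s_1s_2+s_1s_2s^{-k}-s_1s^{-k}\,].
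$$

Its absolute value is at most $2Cs_1s_2$ for all $k$ and $t$. Since $\sum_k pq^k<\infty$, we may sum the limits over $k$, even when $K=\infty$. Finally, $R_0$ is distributed as $Z+X$, so (4) gives $e^{\theta t}P(R_0>t)\to cs$. Dividing,

$$
\boxed{\ \operatorname{ATIR}(K)=\sum_{k=1}^K\frac{pq^k}{s}\Big[\frac{s_1(s_2-1)}{s^k}-s_2(s_1-1)\Big].\ } \tag{5}
$$

Summing the two geometric series and using $qs_2/s=1-w_1$ gives (1).

The $k$th term of (5) has the sign of $r-s^k$. As $s>1$, it is nonnegative for $k\le\log r/\log s$ and negative afterwards. This gives (2). The maximizer is unique unless $\log r/\log s$ is a positive integer, in which case $K_{\rm opt}-1$ ties with it. ∎

### 3.4 Assumption (E) holds in the original model

We include the standard argument, so that no result of [1] is used. Let arrivals be Poisson with rate $\lambda$, and put $\rho=\lambda EX<1$. The Pollaczek–Khinchine formula [6, Ch. VIII] says that $Z$ is a sum of $N$ i.i.d. variables with density $P(X>x)/EX$. Here $N$ is independent of the summands and $P(N=n)=(1-\rho)\rho^n$ for $n\ge0$.

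If $X_1$ and $X_2$ are phase-type, so is their mixture $X$. Write $P(X>x)=\alpha e^{Sx}\mathbf 1$, omitting phases that are never visited. The vector $\eta=\lambda\alpha(-S)^{-1}$ is strictly positive with total mass $\rho$, and each summand is phase-type with representation $(\eta/\rho,S)$. Running the summands one after another gives

$$
P(Z>t)=\eta e^{Qt}\mathbf 1,\qquad Q=S+(-S\mathbf 1)\eta. \tag{6}
$$

Every phase leads to an exit and $\eta>0$, so $Q$ is irreducible. By the Perron–Frobenius theorem, $e^{\theta t}e^{Qt}$ converges to a strictly positive matrix, where $-\theta$ is the dominant eigenvalue of $Q$. Since $Z$ is finite, $\theta>0$. This proves (E), and with it the theorem of [1] at full strength.

More generally, the Cramér–Lundberg theorem [6, Ch. XIII] gives (E) whenever $X-A$ is nonlattice and some $\theta>0$ satisfies $Ee^{\theta(X-A)}=1$ and $E[Xe^{\theta X}]<\infty$. So (1) and (2) hold for all these GI/G/1 queues.

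## 4. The other analytic results of [1]

This section is not needed for the theorem. Assume Poisson arrivals, and let $X_i$ have a phase-type representation $(\alpha_i,S_i)$ of order $n_i$, with density $f_i$ and tail $\bar F_i$.

### Exact distributions

Put $v=-Q\mathbf 1$ and $G=Ee^{QA}=\lambda(\lambda I-Q)^{-1}$. By (6), $Z$ has density $\eta e^{Qz}v$ on $z>0$. Hence $Z-T_k$ has density $E[\eta e^{Q(z+T_k)}v]=\eta G^ke^{Qz}v$ on $z>0$. Define

$$
g_1(z)=\eta\sum_{k=1}^K(qG)^k e^{Qz}v,\qquad
g_2(z)=\eta e^{Qz}v\,\sum_{k=1}^K pq^{k-1}P(T_k<z),
$$

where $P(T_k<z)=1-e^{-\lambda z}\sum_{i=0}^{k-1}(\lambda z)^i/i!$.

Let $W^{(i)}$ and $R^{(i)}$ be the waiting and response times of a type-$i$ job under Nudge-$K$. Consider step $k$ of the table in §3.2, on the event $Z>T_k$.

- Given that job $0$ has type 1, the required type pattern has probability $q^k$. Its wait falls from $(Z-T_k)+X_2$ to $Z-T_k$.
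- Given that job $0$ has type 2, the pattern has probability $pq^{k-1}$. Its wait rises from $Z$ to $Z+X_1$.

Condition on $Z-T_k$ in the first case and on $Z$ in the second, and sum over $k$. With $*$ denoting convolution on $[0,t]$,

$$
P(W^{(1)}>t)=P(Z>t)-(g_1*\bar F_2)(t),\qquad
P(W^{(2)}>t)=P(Z>t)+(g_2*\bar F_1)(t).
$$

A job's size is independent of its own wait, so

$$
\begin{aligned}
P(R^{(1)}>t)&=P(Z+X_1>t)-(g_1*\bar F_2*f_1)(t),\\
P(R^{(2)}>t)&=P(Z+X_2>t)+(g_2*\bar F_1*f_2)(t).
\end{aligned}
$$

To put these in matrix form, use the identity [7] that $\int_0^t e^{Uz}Ve^{W(t-z)}dz$ is the upper right block of $\exp\left(t\begin{pmatrix}U&V\\0&W\end{pmatrix}\right)$. For the type-1 wait, which is the hardest case in [1], this gives

$$
P(W^{(1)}>t)=\eta e^{Qt}\mathbf 1-\Big(\eta\sum_{k=1}^K(qG)^k,\ 0\Big)\exp\left(t\begin{pmatrix}Q&v\alpha_2\\0&S_2\end{pmatrix}\right)\begin{pmatrix}0\\ \mathbf 1\end{pmatrix}.
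$$

The block matrix has order at most $n_1+2n_2$, compared with $(n_1+n_2)^2$ in [1, §6].

### Mean response time

In the table, one response time rises by $X_1$ and the other falls by $X_2$. Since $P(Z>T_k)=\eta G^k\mathbf 1$,

$$
ER_K=ER_0+(EX_1-EX_2)\sum_{k=1}^Kpq^k\,\eta G^k\mathbf 1 .
$$

### Positivity

For $K\ge1$, (5) is positive exactly when $r\sum_{k=1}^K w^k>\sum_{k=1}^K q^k$. For Poisson arrivals, $s\,Ee^{-\theta A}=1$ reads $s=1+\theta/\lambda$. Hence

$$
\operatorname{ATIR}(K)>0\iff r>\Big(1+\frac{\theta}{\lambda p}\Big)\frac{1-q^K}{1-w^K}.
$$

The last fraction is at most $1$, with equality at $K=\infty$. So the ATIR is positive for all $1\le K\le\infty$ exactly when $r>1+\theta/(\lambda p)$.

### Heavy traffic

Fix $p$ and the size distributions, with $EX=1$ and $EX_2>EX_1$, and let $\lambda\uparrow1$. From

$$
1+\theta/\lambda=s\ge1+\theta+\theta^2E[X^2]/2
$$

we get $\theta\to0$. Taylor expansion of $s_1$, $s_2$ and $s$ then gives

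$$
r\to \frac{EX_2}{EX_1}>1,\qquad \log s\sim\theta\sim\frac{2(1-\lambda)}{E[X^2]}.
$$

So for $\lambda$ close to $1$, the ATIR is positive for all $1\le K\le\infty$ simultaneously. Moreover, by (2),

$$
K_{\rm opt}\sim\frac{E[X^2]\,\log(EX_2/EX_1)}{2(1-\lambda)}\to\infty .
$$
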